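\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{metatheorem*}{Metatheorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\d{\,{\rm d}}
\def\n{{\mathbf n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[The Brownian Amperean area through a bounded kernel]{The renormalised Amperean area of Brownian motions through a bounded kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion, winding numbers, renormalisation, calibration}
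\subjclass[2020]{60J65, 60J55, 60H05}

\begin{document}

\begin{abstract}
We give a short proof of Sauzedde's theorem on the Amperean area of planar Brownian motions, covering the convergence, the stochastic integral formula, the counterterm and the exponential moments. We replace the logarithmic kernel by the bounded kernel from H\'elein's proof of the isoperimetric inequality. It\^o's formula then displays the counterterm, and one moment estimate controls the rest. The proof also shows that every negative exponential moment of the renormalised area is finite.
\end{abstract}
\maketitle

\section{Introduction}

Consider two independent Brownian motions $W,W'$ in the plane, each closed up by the chord from its endpoint to its starting point. Write $\n_W(z)$ and $\n_{W'}(z)$ for the winding numbers of these loops around $z$. The \emph{Amperean areas}
\[
\int_{\R^2}\n_W(z)^2\d z\qquad\text{and}\qquad\int_{\R^2}\n_W(z)\n_{W'}(z)\d z
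\]
do not exist as Lebesgue integrals. For a Brownian loop, Werner \cite{Werner} proved that the first one diverges logarithmically when a shrinking neighbourhood of the curve is removed. Motivated by Symanzik's representation of the abelian Yang--Mills--Higgs field, Sauzedde \cite{S} replaced the winding functions by versions mollified at scale $\epsilon$. His result on the corresponding integrals $\A^\epsilon_W$ and $\B^\epsilon_{W,W'}$ reads informally as follows.

\begin{metatheorem*}[Sauzedde]
The variables $\A^\epsilon_W-\E[\A^\epsilon_W]$ and $\B^\epsilon_{W,W'}$ have limits as $\epsilon\to0$, in $L^2$ and with small exponential moments of either sign, and these limits are the same for all mollifiers. The second limit differs from an iterated It\^o integral by a quarter of the intersection local time. For unit duration, $\E[\A^\epsilon_W]-\frac1{2\pi}\log(\epsilon^{-1})$ converges at rate $O(\epsilon^{1/2})$.
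\end{metatheorem*}

The proof in \cite{S}, which is the only earlier one we know of, has three parts. The mutual area is written as a double integral of the logarithmic kernel, and its exponential moments are obtained with the help of those of the intersection local time. The area of a single path is then built by a dyadic decomposition, in which the chords create further families of terms that need their own estimates. Finally, the coefficient $1/(2\pi)$ is found by a separate computation with an infrared cut-off.

We treat the three questions together. Integrals along closed loops ignore gradients, so the logarithmic kernel can be exchanged for the \emph{bounded} matrix kernel
\begin{equation}\label{eq:Q}
Q(x)\coloneqq\frac1{4\pi}\Big(2\,\frac{xx^{\top}}{|x|^2}-\mathrm{Id}\Big).
\end{equation}
The divergence of $Q$ is itself a gradient, namely that of the Green function. Hence, when It\^o's formula is applied to the double integral of the mollified $Q$ along one path, the correction term can be integrated exactly. One of its two boundary values is the divergent part of the counterterm (Proposition~\ref{prop:A}). The only remaining object which is not elementary is the single integral $\int_0^tQ(x-W_s)\circ\d W_s$, and it has Gaussian tails uniformly in $x$ (Lemma~\ref{le:main}). We need no decomposition of the path, no cut-off and no estimate on intersection local times.

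The ingredients come from several places. The kernel \eqref{eq:Q} is the one with which H\'elein \cite{Helein} proved the isoperimetric inequality. In \cite{Helein2} he points out that boundedness is its advantage over the logarithm, and that Bertozzi and Constantin had used the same matrix for vortex patches. For the squared winding number of deterministic curves, see also \cite{BP,CC}. The closest step in \cite{S} is an integration by parts in Section~8 there, which makes an integrand bounded before Zakai's inequality is applied. From \cite{S} we also take the use of that inequality, the conditioning on the endpoint, and the It\^o--Stratonovich computation \eqref{eq:B2}. Extracting a counterterm by It\^o's formula is the approach of Rosen and Yor to the self-intersection local time \cite{Rosen,Yor}, and Flandoli and Gubinelli \cite{FG} expand the energy of a three-dimensional vortex filament in the same way. We regard stochastic line integrals as currents, as in \cite{FGGT}. Our contribution is the observation that, with H\'elein's kernel, such an expansion proves the whole theorem at once.

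Our estimates have a rate in every $L^p$, so the classical argument of Nelson \cite{Nelson} shows that all negative exponential moments of the renormalised area of a Brownian motion are finite. This was left open in \cite{S}. We do not consider loop soups or the Yang--Mills--Higgs field itself; see \cite{BCCKM} for a recent construction of that field by other methods.

The precise statements are in Section~\ref{sec:main}, and the classical facts that we use are in Section~\ref{sec:not}. Section~\ref{sec:det} is deterministic. Section~\ref{sec:moll} derives exact formulas at fixed $\epsilon$, and Section~\ref{sec:limit} passes to the limit in them. The exponential moments and the counterterm are deduced in Sections~\ref{sec:expo} and~\ref{sec:average}.

\section{Regularisation and main results}\label{sec:main}

Put $G(x)=\frac1{2\pi}\log|x|$ and $\theta=(-\partial_2G,\partial_1G)$. A \emph{mollifier} is a smooth, compactly supported, rotationally invariant probability density $\varphi$ on $\R^2$. Given one, set
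\[
\varphi^\epsilon(x)=\epsilon^{-2}\varphi(x/\epsilon),\qquad
\psi^\epsilon=\varphi^\epsilon*\varphi^\epsilon,\qquad
G_\epsilon=\psi^\epsilon*G,\qquad Q_\epsilon=\psi^\epsilon*Q,
\]
and $G_0=G$, $Q_0=Q$.

The independent Brownian motions $W,W'$ start from $a,a'\in\R^2$ and have durations $T,T'>0$. Their closing chords are parametrised by $[T,\bar T]$ and $[T',\bar T']$. We write $\circ\d W$ for Stratonovich integrals and $\d W$ for It\^o integrals; along a chord, both are ordinary line integrals. As in \cite{S}, define
\[
\n^\epsilon_W(z)\coloneqq\int_0^{\bar T}(\varphi^\epsilon*\theta)(W_t-z)\circ\d W_t,
\]
in the version which is continuous in $z$, and
\[
\A^\epsilon_W\coloneqq\int_{\R^2}(\n^\epsilon_W)^2\d z,\qquad
\tilde\A^\epsilon_W\coloneqq\A^\epsilon_W-\E[\A^\epsilon_W],\qquad
\B^\epsilon_{W,W'}\coloneqq\int_{\R^2}\n^\epsilon_W\,\n^\epsilon_{W'}\d z.
\]
Throughout, $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$, and $C$ is a constant which may change from line to line and depends only on $\varphi$.

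\begin{theorem}\label{th:cv}
There are random variables $\B_{W,W'}$ and $\tilde\A_W$, which have moments of all orders and do not depend on $\varphi$, such that for all $p\ge2$ and $\epsilon>0$,
\[
\|\B^\epsilon_{W,W'}-\B_{W,W'}\|_p\le Cp^{3/2}\epsilon^{1/2}\,T^{1/2}(T')^{1/4},\qquad
\|\tilde\A^\epsilon_W-\tilde\A_W\|_p\le Cp^{3/2}\epsilon^{1/2}\,T^{3/4}.
\]
\end{theorem}

By \cite[Theorem 1]{GHR}, the image of Lebesgue measure on $[0,T]\times[0,T']$ under the map $(s,t)\mapsto W_s-W'_t$ almost surely has a continuous density. The intersection local time $I_{W,W'}$ is the value of this density at $0$. We use nothing about it beyond this definition.

\begin{theorem}\label{th:formula}
Almost surely,
\[
\B_{W,W'}=-\int_0^{\bar T}\!\!\int_0^{\bar T'}\!G(W_s-W'_t)\circ\d W'_t\circ\d W_s
=-\int_0^{\bar T}\!\!\int_0^{\bar T'}\!G(W_s-W'_t)\d W'_t\cdot\d W_s-\frac{I_{W,W'}}4 .
\]
\end{theorem}

Here the two differentials are paired by the scalar product. Since $G$ is singular, the Stratonovich integral is understood as the $L^2$ limit of the same integral of $G_\epsilon$. The It\^o integral has its usual meaning, with $W'$ known at time $0$ in the outer integration.

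\begin{theorem}\label{th:average}
There is a constant $C_\varphi$, depending only on $\varphi$, such that for all $\epsilon>0$,
\[
\Big|\E[\A^\epsilon_W]-\frac T{2\pi}\log(\epsilon^{-1})-\frac{T\log T}{4\pi}-C_\varphi T\Big|\le C\epsilon^{1/2}\,T^{3/4}.
\]
\end{theorem}

\begin{theorem}\label{th:expo}
If $|\beta|<\pi/(3e)$, then as $\epsilon\to0$,
\[
\exp\Big(\frac{\beta}{\sqrt{TT'}}\B^\epsilon_{W,W'}\Big)\longrightarrow\exp\Big(\frac{\beta}{\sqrt{TT'}}\B_{W,W'}\Big)\quad\text{in }L^1,
\]
uniformly over $a,a'\in\R^2$, $T>0$ and $T'>\delta$, for each $\delta>0$.

Moreover, there is $\beta_c>0$, independent of $a$ and $T$, such that for all $\beta\in(-\infty,\beta_c)$ the variable $\exp(\beta\tilde\A_W/T)$ is integrable and is the $L^1$ limit of $\exp(\beta\tilde\A^\epsilon_W/T)$.
\end{theorem}

\begin{remark}
These four statements contain Theorems 3.1--3.4 of \cite{S}. In particular, $\pi/(3e)=0.385\ldots$ exceeds the threshold $8\pi/(48\sqrt2+\pi)=0.353\ldots$ stated there.
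\end{remark}

\section{Notations and classical tools}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, $(e_1,e_2)$ for the canonical basis, and $\curl V=\partial_1V^2-\partial_2V^1$. Thus $\curl\theta=\Delta G=\delta_0$. The singular functions $Q$, $G$ and $\nabla G$ are given the value $0$ at the origin.

A \emph{current} is a linear form $\Gamma$ on smooth vector fields such that $|\Gamma(V)|\le N\|V\|_{\mathcal C^2(D)}$ for some constant $N$ and some disc $D$. Like any compactly supported distribution, it commutes with derivatives in a parameter and with integrals over a compact set of parameters. It acts on matrix fields row by row, and then returns a vector. A \emph{cycle} is a current which vanishes on gradients.

As in \cite{S}, we use the pathwise version of the Stratonovich integral \cite[Theorem 4.4 and Corollary 5.2]{FH}. It provides, outside one null set, currents
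\[
J_t(V)=\int_0^tV(W_s)\circ\d W_s,\qquad t\in[0,T],
\]
which are adapted and continuous in $t$, with a random pair $(N,D)$ common to all $t$. For each $V$, almost surely,
\begin{equation}\label{eq:IS}
J_t(V)=\int_0^tV(W_s)\cdot\d W_s+\frac12\int_0^t\div V(W_s)\d s .
\end{equation}
The chain rule $J_t(\nabla f)=f(W_t)-f(W_0)$ holds almost surely for all monomials, and hence for all smooth $f$ by density. So if $L$ denotes integration along the chord from $W_T$ to $W_0$, then $\Gamma_W\coloneqq J_T+L$ is a cycle.

Let $B$ be a planar Brownian motion in some filtration, let $H$ be a progressive process of $1\times2$ or $2\times2$ matrices, and let $M_t=\int_0^tH_s\d B_s$. For $p\ge2$,
\begin{align}
\|M_t\|_p&\le C\sqrt p\,\Big\|\Big(\int_0^t|H_s|^2\d s\Big)^{1/2}\Big\|_p,\label{eq:BDG}\\
\|M_t\|_p&\le\sqrt{pt}\,\sup_{s\le t}\|H_s\|_p.\label{eq:Zakai}
\end{align}
The first bound is the Burkholder--Davis--Gundy inequality with the optimal order of its constant \cite{CK}. The second is Zakai's inequality \cite{Zakai}, whose proof we recall to check the constant for matrices. For bounded $H$, It\^o's formula, the bound $\tr(HH^\top)\le2|H|^2$ and H\"older's inequality give
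\[
\frac{\rm d}{{\rm d}t}\E|M_t|^p\le\frac{p^2}2\E\big[|M_t|^{p-2}|H_t|^2\big]\le\frac{p^2}2\|M_t\|_p^{p-2}\|H_t\|_p^2 .
\]
This integrates to $\|M_t\|_p^2\le p\int_0^t\|H_s\|_p^2\d s$, and the general case follows by truncation. In particular, $\|W_t-W_s\|_p\le\sqrt{p|t-s|}$.

\section{Amperean area of deterministic cycles}\label{sec:det}

\begin{lemma}\label{le:kernel}
The kernel $Q$ is even, symmetric and traceless. For $j\in\{1,2\}$, as distributions,
\begin{equation}\label{eq:ident}
Qe_j=\nabla\Big(x^jG-\frac{x^j}{4\pi}\Big)-Ge_j,\qquad \curl(Qe_j)=-\theta^j,\qquad \div(Qe_j)=\partial_jG .
\end{equation}
For all $\epsilon\ge0$ and $x\ne0$,
\begin{gather}
|Q_\epsilon(x)|\le\frac1{4\pi},\qquad|\nabla G_\epsilon(x)|\le\frac1{2\pi|x|},\label{eq:size}\\
|Q_\epsilon(x)-Q(x)|+|G_\epsilon(x)-G(x)|+|x|\,|\nabla G_\epsilon(x)-\nabla G(x)|\le C\Big(\frac\epsilon{|x|}\Big)^{1/2}.\label{eq:error}
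\end{gather}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:ident} follows from $\nabla G=x/(2\pi|x|^2)$. It implies the other two, because $\curl(Ge_j)=\theta^j$ and $\Delta(x^jG)=2\partial_jG$.

The matrix $4\pi Q(x)$ is a reflection, which gives the bound on $Q_\epsilon$. The function $G_\epsilon$ is radial and its Laplacian is a probability measure, so the flux of $\nabla G_\epsilon$ through a centred circle lies in $[0,1]$. This proves \eqref{eq:size}.

For $\epsilon>0$ we have the scaling relations
\begin{equation}\label{eq:scale}
Q_\epsilon(x)=Q_1(x/\epsilon),\qquad G_\epsilon(x)=G_1(x/\epsilon)-\frac1{2\pi}\log(\epsilon^{-1}),
\end{equation}
which reduce \eqref{eq:error} to the case $\epsilon=1$. Its left-hand side is then $O(1+|\log|x||)$ on bounded sets. It is $O(1/|x|)$ at infinity, since $\psi^1$ has compact support and $|\nabla Q|+|\nabla G|+|x||\nabla^2G|\le C/|x|$.
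\end{proof}

For a cycle $\Gamma$, set $\n^\epsilon_\Gamma(z)=\Gamma\big((\varphi^\epsilon*\theta)(\cdot-z)\big)$. Thus $\n^\epsilon_W=\n^\epsilon_{\Gamma_W}$. The next lemma is a mollified form of H\'elein's identity.

\begin{lemma}\label{le:cycles}
Let $\Gamma,\Gamma'$ be cycles, let $\epsilon>0$, and put $U(x)=\Gamma'(Q_\epsilon(x-\cdot))$. Then $\n^\epsilon_\Gamma$ and $\n^\epsilon_{\Gamma'}$ are smooth and compactly supported, and
\[
\int_{\R^2}\n^\epsilon_\Gamma\,\n^\epsilon_{\Gamma'}\d z=\Gamma(U),\qquad
\div U=0,\qquad U(x)=-\Gamma'\big(G_\epsilon(x-\cdot)\,\mathrm{Id}\big).
\]
\end{lemma}

\begin{proof}
Smoothness follows by differentiating in the parameter $z$. The field $(\varphi^\epsilon*\theta)(\cdot-z)$ has curl $\varphi^\epsilon(\cdot-z)$. For large $|z|$ it is therefore a gradient on an open disc containing the supports of $\Gamma$ and $\Gamma'$, and both winding functions vanish at $z$.

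We can now integrate inside $\Gamma$, which gives $\int\n^\epsilon_\Gamma\n^\epsilon_{\Gamma'}\d z=\Gamma(V)$ with $V=\varphi^\epsilon*\theta*\n^\epsilon_{\Gamma'}$. Since $\varphi$ is even and $\theta$ is odd, the second identity in \eqref{eq:ident} yields
\[
\curl V(x)=(\varphi^\epsilon*\n^\epsilon_{\Gamma'})(x)=\Gamma'\big((\psi^\epsilon*\theta)(\cdot-x)\big)=\curl U(x).
\]
Hence $V-U$ is a gradient, and $\Gamma(V)=\Gamma(U)$. The last two claims follow from the third and first identities in \eqref{eq:ident}, because $\Gamma'$ vanishes on gradients.
\end{proof}

\section{The case of Brownian motions: mollified identities}\label{sec:moll}

Fix $\epsilon>0$, and introduce the smooth random vector fields
\[
Y^\epsilon_t(x)\coloneqq J_t\big(Q_\epsilon(x-\cdot)\big)=\int_0^tQ_\epsilon(x-W_s)\circ\d W_s,\qquad
U^\epsilon(x)\coloneqq\Gamma_{W'}\big(Q_\epsilon(x-\cdot)\big).
\]

\begin{proposition}\label{prop:B}
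Let $\hat U^\epsilon(x)=-\int_0^{\bar T'}G_\epsilon(x-W'_t)\d W'_t$. Almost surely,
\begin{align}
\B^\epsilon_{W,W'}&=\int_0^{\bar T}U^\epsilon(W_s)\cdot\d W_s
=-\int_0^{\bar T}\!\!\int_0^{\bar T'}G_\epsilon(W_s-W'_t)\circ\d W'_t\circ\d W_s\label{eq:B1}\\
&=\int_0^{\bar T}\hat U^\epsilon(W_s)\cdot\d W_s-\frac14\int_0^T\!\!\int_0^{T'}\psi^\epsilon(W_s-W'_t)\d t\d s.\label{eq:B2}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:cycles}, $\B^\epsilon_{W,W'}=\Gamma_W(U^\epsilon)$, and this is the Stratonovich integral in \eqref{eq:B1}. The field $U^\epsilon$ is independent of $W$ and divergence-free, so \eqref{eq:IS} turns it into the It\^o integral in \eqref{eq:B1}.

Let $h(x)=\int_0^{T'}G_\epsilon(x-W'_t)\d t$. The last identity of Lemma~\ref{le:cycles} and \eqref{eq:IS} for $W'$ show that $U^\epsilon-\frac12\nabla h$ is a smooth version of $\hat U^\epsilon$. Finally, $\Gamma_W(\nabla h)=0$ means that $\int_0^{\bar T}\nabla h(W_s)\cdot\d W_s=-\frac12\int_0^T\Delta h(W_s)\d s$. As $\Delta G_\epsilon=\psi^\epsilon$, we obtain \eqref{eq:B2}.
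\end{proof}

For a single path it is enough to consider $a=0$ and $T=1$. Indeed, a change of variables gives
\begin{equation}\label{eq:scaleA}
\A^\epsilon_W=T\,\A^{\epsilon/\sqrt T}_{\widehat W},\qquad\text{where }\ \widehat W_t=(W_{Tt}-a)/\sqrt T .
\end{equation}

\begin{proposition}\label{prop:A}
Let $a=0$ and $T=1$. Almost surely, $\A^\epsilon_W=-G_\epsilon(0)+Z^\epsilon$, where
\begin{equation}\label{eq:Z}
\begin{split}
Z^\epsilon\coloneqq{}&2\int_0^1Y^\epsilon_t(W_t)\cdot\d W_t-2\int_0^1W_1\cdot Y^\epsilon_1(uW_1)\d u\\
&+\int_0^1G_\epsilon(W_t)\d t+\int_0^1\!\!\int_0^1W_1\cdot Q_\epsilon\big((u-v)W_1\big)W_1\d u\d v .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $K(x,y)$ be a smooth matrix kernel with $K(x,y)=K(y,x)^\top$, and put $F_t(x)=J_t(K(x,\cdot))$. We claim that
\begin{equation}\label{eq:square}
J_1(F_1)=2\int_0^1F_t(W_t)\cdot\d W_t+\int_0^1\big((\div F_t)(W_t)+\tr K(W_t,W_t)\big)\d t .
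\end{equation}
If $K(x,y)=V(x)V(y)^\top$, then $F_t=J_t(V)V$, and \eqref{eq:square} is It\^o's formula for the square of the semimartingale \eqref{eq:IS}. By polarisation and linearity, it holds for all polynomial kernels with the stated symmetry. A general $K$ is a limit of such kernels, locally uniformly with all derivatives. Since the currents $J_t$ obey a common bound, the corresponding fields $F_t$ converge in the same sense, uniformly in $t$. The It\^o integral in \eqref{eq:square} then converges in probability and the other terms converge almost surely, which proves the claim.

Take $K(x,y)=Q_\epsilon(x-y)$, so that $F_t=Y^\epsilon_t$. The trace vanishes, and \eqref{eq:ident} and the chain rule give
\[
\div Y^\epsilon_t(x)=J_t\big((\nabla G_\epsilon)(x-\cdot)\big)=G_\epsilon(x)-G_\epsilon(x-W_t).
\]
Therefore
\[
J_1(Y^\epsilon_1)=2\int_0^1Y^\epsilon_t(W_t)\cdot\d W_t+\int_0^1G_\epsilon(W_t)\d t-G_\epsilon(0).
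\]
It remains to add the chord $L(V)=-\int_0^1W_1\cdot V(uW_1)\d u$. Put $P(x)=L(Q_\epsilon(x-\cdot))$. Since $Q_\epsilon$ is even and symmetric, $J_1(P)=L(Y^\epsilon_1)$. Lemma~\ref{le:cycles} with $\Gamma=\Gamma'=J_1+L$ thus gives $\A^\epsilon_W=J_1(Y^\epsilon_1)+2L(Y^\epsilon_1)+L(P)$, which is the announced formula.
\end{proof}

\section{The case of Brownian motions: the limit \texorpdfstring{$\epsilon\to0$}{}}\label{sec:limit}

In \eqref{eq:Z}, the field $Y^\epsilon_t$ is evaluated only at points which are functions of $W_t$. So we fix $t\in(0,T]$ and a $\sigma(W_t)$-measurable point $\xi$, and we set
\[
X_s=W_s-\xi,\qquad\mathcal G_s=\sigma(W_t)\vee\sigma(W_r:r\le s),\qquad s\in[0,t].
\]
In the filtration $\mathcal G$, the point $\xi$ is known from the start and $W$ is a Brownian bridge. Thus \cite[Chapter IV, Exercise 3.18]{RY}
\begin{equation}\label{eq:bridge}
\d W_s=\d B_s+b_s\d s,\qquad b_s=\frac{W_t-W_s}{t-s},\qquad\|b_s\|_p\le\sqrt{\frac p{t-s}}\quad(p\ge2),
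\end{equation}
where $B$ is a $\mathcal G$-Brownian motion. A bounded integrand which is predictable for the filtration of $W$ has the same integral against $W$ in both filtrations.

\begin{lemma}\label{le:occ}
The variable $\Lambda=\int_0^t|X_s|^{-3/2}\d s$ satisfies $\|\Lambda\|_p\le Cp\,t^{1/4}$ for all $p\ge1$.
\end{lemma}

\begin{proof}
This is Khas'minskii's argument. For a standard Gaussian vector $\mathcal N$ in $\R^2$ we have $\sup_m\E|m+\mathcal N|^{-3/2}<\infty$, because $|x|^{-3/2}\in L^1+L^\infty$. For $r<s<t$, conditionally on $\mathcal G_r$, the vector $X_s$ is Gaussian with covariance $\frac{(s-r)(t-s)}{t-r}\mathrm{Id}$. Hence
\[
\E\Big[\int_r^t|X_s|^{-3/2}\d s\,\Big|\,\mathcal G_r\Big]\le C\int_r^t\Big(\frac{t-r}{(s-r)(t-s)}\Big)^{3/4}\d s\le Ct^{1/4}.
\]
Write $\Lambda^k$ as $k!$ times an integral over $s_1<\dots<s_k$, and apply this bound to $s_k,\dots,s_1$ in turn. We get $\E[\Lambda^k]\le k!\,(Ct^{1/4})^k$ for every integer $k\ge1$.
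\end{proof}

\begin{lemma}[Main estimate]\label{le:main}
Let $Y^0_t(x)=\lim_nY^{2^{-n}}_t(x)$ where this limit exists, and $Y^0_t(x)=0$ elsewhere. For all $\epsilon\ge0$ and $p\ge2$,
\[
\|Y^\epsilon_t(\xi)\|_p\le\frac{11}{4\pi}\sqrt{pt},\qquad\|Y^\epsilon_t(\xi)-Y^0_t(\xi)\|_p\le Cp\,\epsilon^{1/2}t^{1/4}.
\]
If $\xi$ is deterministic, $11$ can be replaced by $5$. Up to a null set, $Y^0_t(\xi)$ does not depend on $\varphi$.
\end{lemma}

By its definition, the field $Y^0$ is jointly measurable and the process $Y^0_t(W_t)$ is predictable.

\begin{proof}
For $\epsilon\ge0$, define in the filtration $\mathcal G$
\[
S^\epsilon\coloneqq\int_0^tQ_\epsilon(X_s)\d W_s+\frac12\int_0^t\nabla G_\epsilon(X_s)\d s .
\]
We first prove the two bounds for $S^\epsilon$, for which we may assume $t=1$ by scaling. We then identify $S^\epsilon$ with $Y^\epsilon_t(\xi)$.

\smallskip
\emph{Step 1: size.} Let $H$ be a Borel matrix-valued function with $|H|\le1$. Then
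\begin{equation}\label{eq:kappa}
\Big\|\int_0^1H(X_s)\d W_s\Big\|_p\le\kappa\sqrt p .
\end{equation}
Here $\kappa=1$ if $\xi$ is deterministic, by \eqref{eq:Zakai}. In general $\kappa=3$, since the drift in \eqref{eq:bridge} adds at most $\int_0^1\|b_s\|_p\d s\le2\sqrt p$.

For $\eta>0$, the function $f(x)=(\eta+|x|^2)^{1/2}$ satisfies $|\nabla f|\le1$ and $\Delta f\ge1/f$. It\^o's formula for $f(X)$ gives
\[
\frac12\int_0^1\frac{\d s}{f(X_s)}\le|W_1-W_0|-\int_0^1\nabla f(X_s)\cdot\d W_s .
\]
Using \eqref{eq:kappa} and letting $\eta$ decrease to $0$, we get $\|\int_0^1|X_s|^{-1}\d s\|_p\le2(1+\kappa)\sqrt p$. By \eqref{eq:size} and \eqref{eq:kappa},
\[
\|S^\epsilon\|_p\le\frac{\kappa+2(1+\kappa)}{4\pi}\sqrt p ,
\]
and the numerator is $5$ or $11$.

\smallskip
\emph{Step 2: error.} Let $R_s=(Q_\epsilon-Q)(X_s)$ and $\rho=(\int_0^1|R_s|^3\d s)^{1/3}$. By \eqref{eq:error},
\[
\rho\le C\epsilon^{1/2}\Lambda^{1/3},\qquad\int_0^1|\nabla G_\epsilon-\nabla G|(X_s)\d s\le C\epsilon^{1/2}\Lambda .
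\]
Apply \eqref{eq:BDG} to $\int R\d B$, noting that $(\int_0^1|R_s|^2\d s)^{1/2}\le\rho$, and H\"older's inequality to $\int Rb\d s$. This gives
\[
\|S^\epsilon-S^0\|_p\le C\sqrt p\,\|\rho\|_p+\|\rho\|_{2p}\Big\|\Big(\int_0^1|b_s|^{3/2}\d s\Big)^{2/3}\Big\|_{2p}+C\epsilon^{1/2}\|\Lambda\|_p .
\]
By Minkowski's inequality, the factor involving $b$ is at most $(\int_0^1\|b_s\|_{2p}^{3/2}\d s)^{2/3}\le C\sqrt p$. Lemma~\ref{le:occ} gives $\|\rho\|_{2p}\le C\epsilon^{1/2}p^{1/3}$ and $\|\Lambda\|_p\le Cp$. Hence $\|S^\epsilon-S^0\|_p\le Cp\,\epsilon^{1/2}$.

\smallskip
\emph{Step 3: identification.} Let $t$ be arbitrary again, and let $\epsilon>0$. For deterministic $\xi$, the equality $Y^\epsilon_t(\xi)=S^\epsilon$ follows from \eqref{eq:IS} and \eqref{eq:ident}, as $Q_\epsilon$ is even. It therefore holds when $\xi$ takes countably many values, because the events $\{\xi=x\}$ belong to $\mathcal G_0$. A general $\xi$ is a uniform limit of such points. The left-hand side passes to the limit since $Y^\epsilon_t$ is continuous. The right-hand side does so in probability, since $Q_\epsilon$ and $\nabla G_\epsilon$ are Lipschitz.

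Finally, Step~2 and the Borel--Cantelli lemma show that $S^{2^{-n}}\to S^0$ almost surely. Thus $Y^0_t(\xi)=S^0$ almost surely, and $S^0$ does not involve $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cv}]
\emph{Two paths.} If $V$ is a measurable random vector field independent of $W$, then
\begin{equation}\label{eq:outer}
\Big\|\int_0^{\bar T}V(W_s)\cdot\d W_s\Big\|_p\le2\sqrt{pT}\,\sup_x\|V(x)\|_p .
\end{equation}
Indeed, by \eqref{eq:Zakai}, the integral over $[0,T]$ contributes at most half of the right-hand side. So does the chord, by conditioning on $W$ and using $\|W_T-W_0\|_p\le\sqrt{pT}$.

The vector $U^\epsilon(x)$ is the sum of $Y^\epsilon_{T'}(x)$, formed with the path $W'$, and of the integral of $Q_\epsilon(x-\cdot)$ along the chord of $W'$. We use this description to define $U^0$ as well. The chord has length $\ell=|W'_{T'}-W'_0|$, so by \eqref{eq:size} it contributes at most $\ell/(4\pi)$ to $|U^\epsilon(x)|$. The integral of $|x-\cdot|^{-1/2}$ along any segment of length $\ell$ is at most $C\ell^{1/2}$, so by \eqref{eq:error} the chord contributes at most $C(\epsilon\ell)^{1/2}$ to $|U^\epsilon(x)-U^0(x)|$. Lemma~\ref{le:main} with $\xi=x$ therefore gives, for all $x$ and $\epsilon\ge0$,
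\[
\|U^\epsilon(x)\|_p\le\frac{5+1}{4\pi}\sqrt{pT'},\qquad\|U^\epsilon(x)-U^0(x)\|_p\le Cp\,\epsilon^{1/2}(T')^{1/4}.
\]
Define $\B_{W,W'}=\B^0_{W,W'}\coloneqq\int_0^{\bar T}U^0(W_s)\cdot\d W_s$. By \eqref{eq:B1} and \eqref{eq:outer}, we obtain the first estimate of the theorem, together with
\begin{equation}\label{eq:Bmom}
\|\B^\epsilon_{W,W'}\|_p\le\frac3\pi\,p\sqrt{TT'}\qquad(\epsilon\ge0,\ p\ge2).
\end{equation}

\emph{One path.} Let $a=0$ and $T=1$, and define $Z^0$ by \eqref{eq:Z} with $\epsilon=0$. We claim that for $p\ge2$,
\begin{equation}\label{eq:Zmom}
\|Z^\epsilon\|_p\le Cp\quad(0\le\epsilon\le1),\qquad\|Z^\epsilon-Z^0\|_p\le Cp^{3/2}\epsilon^{1/2}\quad(\epsilon\ge0).
\end{equation}
We check both bounds on each of the four terms of \eqref{eq:Z}.
\begin{itemize}
\item For the first, use \eqref{eq:Zakai} and Lemma~\ref{le:main} with $\xi=W_t$.
\item For the second, use $\|W_1\cdot Y\|_p\le\sqrt{2p}\,\|Y\|_{2p}$ and Lemma~\ref{le:main} with $t=1$ and $\xi=uW_1$.
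\item For the third, use \eqref{eq:error} and $|G(x)|\le|x|+|x|^{-1/2}$. Here $\int_0^1|W_t|^{-1/2}\d t\le\Lambda^{1/3}$, with $\Lambda$ as in Lemma~\ref{le:occ} for $t=1$ and $\xi=0$.
\item The fourth is at most $|W_1|^2/(4\pi)$ in absolute value. By \eqref{eq:error}, it differs from its value at $\epsilon=0$ by at most $C\epsilon^{1/2}|W_1|^{3/2}\int_0^1\!\int_0^1|u-v|^{-1/2}\d u\d v$.
\end{itemize}
This proves \eqref{eq:Zmom}. By Proposition~\ref{prop:A}, $\tilde\A^\epsilon_W=Z^\epsilon-\E[Z^\epsilon]$. The second estimate of the theorem thus holds with $\tilde\A_W\coloneqq Z^0-\E[Z^0]$, and \eqref{eq:scaleA} extends it to all $a$ and $T$.

By the last assertion of Lemma~\ref{le:main}, neither limit depends on $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
The first equality is the limit of \eqref{eq:B1}. For the second, define $\hat U^0$ as in Proposition~\ref{prop:B}, with $G$ in place of $G_\epsilon$. We use \eqref{eq:error}, together with It\^o's isometry and $\E|x-W'_t|^{-1}\le Ct^{-1/2}$ on $[0,T']$, and with the above bound for segments on the chord. This gives
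\[
\sup_x\|\hat U^\epsilon(x)-\hat U^0(x)\|_2\le C\epsilon^{1/2}(T')^{1/4}.
\]
In particular, the limit along $\epsilon=2^{-n}$ provides a measurable version of $\hat U^0$. For fixed $\epsilon>0$ the field $U^\epsilon-\hat U^\epsilon=\frac12\nabla h$ is bounded by a constant, so $\sup_x\|\hat U^0(x)\|_2<\infty$. By \eqref{eq:outer}, the iterated It\^o integral $\int_0^{\bar T}\hat U^0(W_s)\cdot\d W_s$ exists and is the $L^2$ limit of the first term of \eqref{eq:B2}. The second term converges almost surely to $-I_{W,W'}/4$, by the definition of $I_{W,W'}$.
\end{proof}

\section{Exponential moments}\label{sec:expo}

\begin{proof}[Proof of Theorem~\ref{th:expo}]
We use two elementary facts. First, if $\|F\|_p\le cp$ for all $p\ge2$, then $k^k\le e^kk!$ gives
\begin{equation}\label{eq:series}
\E[e^{|\beta F|}]\le1+2c|\beta|+\sum_{k\ge2}(ec|\beta|)^k,
\end{equation}
which is finite when $|\beta|<1/(ec)$. Second, for conjugate exponents $p$ and $q$,
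\begin{equation}\label{eq:holder}
\|e^{\beta F}-e^{\beta F'}\|_1\le|\beta|\,\|F-F'\|_p\big(\|e^{\beta F}\|_q+\|e^{\beta F'}\|_q\big).
\end{equation}

Let $|\beta|<\pi/(3e)$, and choose $q\in(1,2]$ with $q|\beta|<\pi/(3e)$. Take $F=\B^\epsilon_{W,W'}/\sqrt{TT'}$ and $F'=\B_{W,W'}/\sqrt{TT'}$. By \eqref{eq:Bmom} and \eqref{eq:series}, the $L^q$ norms in \eqref{eq:holder} are bounded independently of $a,a',T,T'$ and $\epsilon$. By Theorem~\ref{th:cv}, $\|F-F'\|_p\le Cp^{3/2}\epsilon^{1/2}(T')^{-1/4}$. This proves the first assertion.

For the second, we may assume $a=0$ and $T=1$ by \eqref{eq:scaleA}. In view of \eqref{eq:Zmom} and \eqref{eq:holder}, it suffices to find $\beta_c>0$ such that
\begin{equation}\label{eq:goal}
\sup_{0\le\epsilon\le1}\E[e^{\beta Z^\epsilon}]<\infty\qquad\text{for all }\beta<\beta_c .
\end{equation}
By \eqref{eq:Zmom} and \eqref{eq:series}, this holds on some interval $(-\beta_c,\beta_c)$, which already gives the statement in \cite{S}.

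To reach all negative $\beta$, we follow Nelson. Since $\A^\epsilon_W\ge0$, we have $Z^\epsilon\ge G_\epsilon(0)$ for $\epsilon>0$. Given a large $\lambda$, choose $\eta>0$ with $G_\eta(0)=1-\lambda$. By \eqref{eq:scale}, $\eta$ is a constant multiple of $e^{-2\pi\lambda}$, and $Z^\epsilon\ge1-\lambda$ for all $\epsilon\ge\eta$. For $0\le\epsilon<\eta$, Markov's inequality and \eqref{eq:Zmom} give
\[
\mathbb P(Z^\epsilon<-\lambda)\le\mathbb P(|Z^\epsilon-Z^\eta|>1)\le(Cp^{3/2}\eta^{1/2})^p .
\]
Take $p=(eC)^{-2/3}\eta^{-1/3}$, which exceeds $2$ for large $\lambda$. We obtain, for some $c>0$ and all large $\lambda$,
\[
\sup_{\epsilon\ge0}\mathbb P(Z^\epsilon<-\lambda)\le\exp\big(-c\,e^{2\pi\lambda/3}\big).
\]
This proves \eqref{eq:goal} for every $\beta<0$.
\end{proof}

\section{Estimation of the counterterm}\label{sec:average}

\begin{proof}[Proof of Theorem~\ref{th:average}]
Set $C_\varphi=\E[Z^0]-G_1(0)$. For $a=0$ and $T=1$, Proposition~\ref{prop:A} and \eqref{eq:scale} give the exact relation
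\[
\E[\A^\epsilon_W]=\frac1{2\pi}\log(\epsilon^{-1})+C_\varphi+\E[Z^\epsilon-Z^0].
\]
By \eqref{eq:Zmom}, the last term is at most $C\epsilon^{1/2}$ in absolute value. For general $a$ and $T$, replace $\epsilon$ by $\epsilon/\sqrt T$ and multiply by $T$, according to \eqref{eq:scaleA}.
\end{proof}

\end{document}
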